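\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\rmR}{\mathrm{R}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\BDC}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\BEC}{\mathbf{E}^{\mathrm{b}}}
\newcommand{\Potimes}{\overset{+}{\otimes}}
\newcommand{\Lap}{{}^{\mathsf{L}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Cyc}{CC}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\Image}{Im}
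\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\title{On the reciprocity law at infinity for Fourier transforms
of arbitrary holonomic $\SD$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kudomi and Takeuchi proved a reciprocity law for the eigenvalues
$\neq1$ of the monodromies at infinity of a moderately irregular
holonomic D-module on the affine line and its Fourier transform.
We extend it to all holonomic D-modules in all dimensions. To such a
module we attach a finite chain of monodromic perverse sheaves, which
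starts at the specialization at infinity of its solution complex, and
we show that the Fourier transform reverses this chain. This gives the
Jordan normal form of the monodromy at infinity of the Fourier
transform, the eigenvalue $1$ included. It also gives a necessary and
sufficient algebraic condition for the specialization at infinity to
commute with the Fourier transform.
\end{abstract}

\section{Introduction}\label{intro}

Let $X=\CC^N_z$ and $Y=\CC^N_w$ be dual vector spaces. An algebraic
holonomic $\SD_X$-module $\SM$ is the same thing as a holonomic module
$M=\Gamma(X;\SM)$ over the Weyl algebra $W_N=\CC[z,\partial_z]$. The
substitution
\[
z_i\longmapsto-\partial_{w_i},\qquad \partial_{z_i}\longmapsto w_i
\]
turns it into a holonomic $\SD_Y$-module $\SM^\wedge$, its Fourier
transform. Let us continue the holomorphic solutions of $\SM$
counterclockwise along a large circle in a generic complex line through
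the origin. We get a matrix $A(\SM)$, well defined up to conjugacy,
which is called the monodromy at infinity of $\SM$. It involves the
Stokes matrices, so the formal stationary phase formula does not
determine $A(\SM^\wedge)$.

For $N=1$ the Stokes structure of $\SM^\wedge$ was described by
Malgrange \cite{Mal91} and Mochizuki \cite{Moc18}; see also
\cite{DHMS20}, \cite{DK18}, \cite{DH24} and \cite{KT23}. For $N\geq2$,
Brylinski \cite{Bry86} computed the solution complex
$Sol_Y(\SM^\wedge)$ for monodromic regular modules. Malgrange
\cite{Mal88} and Daia \cite{Dai00} did so under a growth condition at
infinity which forces $Sol_Y(\SM^\wedge)$ to be conic. Ito and Takeuchi
\cite{IT20a}, \cite{IT20b} studied Fourier transforms of regular
modules, and Takeuchi \cite{Tak22} those of their exponential twists.
Our starting point is the theorem of Kudomi and Takeuchi
\cite[Theorem 1.1]{KT24}: if $N=1$ and all the exponential factors of
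$\SM$ at infinity have pole order $\leq1$, then every $\lambda\neq1$
has the same multiplicity as an eigenvalue of $A(\SM)$ and of
$A(\SM^\wedge)^{-1}$. For $N\geq2$ and regular $\SM$ they also computed
the eigenvalues $\neq1$ of $A(\SM^\wedge)$ by monodromy zeta functions.

This equality of multiplicities fails without the hypothesis on the pole
orders (Example \ref{ex}\,(iii)), and for $N\geq2$ it fails even for
regular modules \cite[Section 4]{KT24}. The purpose of this paper is to
prove a reciprocity law which contains it and holds for every $N$ and
every $\SM$.

We first replace the matrix $A(\SM)$ by a perverse sheaf. Throughout we
denote inverse images by substitution of variables. For a complex of
sheaves $H$ on $Z\times\{s>0\}$ and the inclusion $j$ of this set into
$Z\times\RR_s$ we put $\psi H=(\rmR j_*H)|_{s=0}$. The specializations
at infinity and at the origin of a complex $L$ on $X$ are
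\begin{equation}
\nu_\infty L=\psi\bigl(L(z/s)\bigr),\qquad
\nu_0L=\psi\bigl(L(sz)\bigr).
\end{equation}
The first one is the smash functor of \cite{DHMS20} and \cite{DK21a}.
Let $\Mon(X)$ be the abelian category of algebraically constructible
complexes $P$ on $X$ such that $P[N]$ is perverse and $P$ is monodromic,
i.e.\ its cohomology sheaves are locally constant on the $\CC^*$-orbits.
The counterclockwise monodromy along the orbits is an automorphism $T$
of $P$. The Fourier--Sato transform is an equivalence
$(\cdot)^\wedge\colon\Mon(X)\to\Mon(Y)$. The complex
$\nu_\infty Sol_X(\SM)$ belongs to $\Mon(X)$, and $A(\SM)$ is the action
of $T$ on its generic stalk.

Next, for $\kappa\in\QQ$ we give $z_i$ the weight $\kappa$ and
$\partial_{z_i}$ the weight $1-\kappa$. Holonomic $W_N$-modules being
cyclic, write $M=W_N/I$, and let $\ini_\kappa(I)\subset\CC[z,w]$ be the
ideal generated by the parts of highest weight of the elements of $I$.
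Its zero set $\Char_\kappa(\SM)$ and its cycle $\Cyc_\kappa(\SM)$ in
$T^*X=X\times Y$ depend only on $\SM$ and $\kappa$.

\begin{definition}\label{def}
A weight $\kappa\in\QQ$ is critical for $\SM$ if the function
$\langle z,w\rangle$ does not vanish identically on
$\Char_\kappa(\SM)$. We call $\SM$ moderate at infinity if it has no
critical weight in the open interval $(0,1)$.
\end{definition}

There are only finitely many critical weights. For $N=1$ the positive
ones are the inverses of the positive pole orders of the exponential
factors at infinity, so that we recover the hypothesis of \cite{KT24}.
Regular holonomic modules are moderate at infinity for every $N$ (see
Remark \ref{rem} for both facts). Our first theorem extends the
reciprocity law to all dimensions and gives its converse.

\begin{theorem}\label{MT-1}
For a holonomic $\SD_X$-module $\SM$ on $X=\CC^N$ the following
conditions are equivalent.
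\begin{enumerate}
\item[\rm(i)] $\SM$ is moderate at infinity.
\item[\rm(ii)] $\SM^\wedge$ is moderate at infinity.
\item[\rm(iii)] $\nu_\infty Sol_Y(\SM^\wedge)\simeq
\bigl(\nu_\infty Sol_X(\SM)\bigr)^\wedge$.
\end{enumerate}
\end{theorem}

It follows from a law which needs no hypothesis. To state it, let
$\LL\subset X$ be a line through the origin not contained in the singular
locus of $\SM$. Let $L$ be the local system of solutions of $\SM|_\LL$
near infinity, extended to $\LL\setminus\{0\}$. For $p>0$ let
$L_p^\pm\subset L$ be the subsheaves of solutions which are
$O(\exp(\pm|z|^p))$ in some sector around the given direction. If $p$ is
not the pole order of an exponential factor, then $L_p^+/L_p^-$ is a
local system. It is the graded piece of the Stokes structure which
collects the exponential factors of order $<p$, with the Stokes matrices
between them. We denote its monodromy by $A_p(\SM)$. For a generic line
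and $p\gg0$ it is $A(\SM)$. Below $\kappa\pm0$ stands for
$\kappa\pm\delta$ with a sufficiently small rational $\delta>0$.

\begin{theorem}\label{MT-2}
To any holonomic $\SD_X$-module $\SM$ on $X=\CC^N$ and any non-critical
weight $\kappa\in\QQ$ one can attach an object
$\sigma_\kappa(\SM)\in\Mon(X)$ with the following properties.
\begin{enumerate}
\item[\rm(i)] The weight $1-\kappa$ is non-critical for $\SM^\wedge$, and
\[
\sigma_{1-\kappa}(\SM^\wedge)\simeq\sigma_\kappa(\SM)^\wedge.
\]
\item[\rm(ii)] The characteristic cycle of $\sigma_\kappa(\SM)$ is
$\Cyc_\kappa(\SM)$.
\item[\rm(iii)] $\sigma_{+0}(\SM)\simeq\nu_\infty Sol_X(\SM)$ and
$\sigma_{-0}(\SM)\simeq\nu_0Sol_X(\SM)$.
\item[\rm(iv)] Let $\kappa<\kappa'$ be non-critical. If no critical
weight lies between them, then
$\sigma_\kappa(\SM)\simeq\sigma_{\kappa'}(\SM)$. For $\kappa>0$ the
converse holds.
\item[\rm(v)] Let $\kappa=1/p>0$. For almost every line $\LL$ through the
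origin, $p$ is not the pole order of an exponential factor of $\SM|_\LL$
at infinity, and
$\sigma_\kappa(\SM)|_{\LL\setminus\{0\}}\simeq L_p^+/L_p^-$.
\end{enumerate}
\end{theorem}

Thus for conjugate exponents $1/p+1/q=1$ the part of order $<p$ of $\SM$
at infinity corresponds to the part of order $<q$ of $\SM^\wedge$. Letting
$q\to\infty$ we obtain the Jordan normal form of $A(\SM^\wedge)$. For
$P\in\Mon(X)$ let $P=\bigoplus_\lambda P_\lambda$ be the decomposition
into generalized eigenspaces of $T$, and let $m(P)$ be the multiplicity of
$T^*_{\{0\}}X$ in the characteristic cycle of $P$.

\begin{corollary}\label{cor-1}
Let $\SM$ be any holonomic $\SD_X$-module and put $P=\sigma_{1-0}(\SM)$.
(If $\SM$ is moderate at infinity, then $P\simeq\nu_\infty Sol_X(\SM)$.)
\begin{enumerate}
\item[\rm(i)] For all $\lambda\in\CC^*$ and $k\geq0$ we have
\[
\rank\bigl(A(\SM^\wedge)^{-1}-\lambda\bigr)^k
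=m\bigl(\Image\,[(T-\lambda)^k\colon P\to P]\bigr).
\]
\item[\rm(ii)] For $\lambda\neq1$ and generic $w\in Y$, the restriction of
$A(\SM^\wedge)^{-1}$ to its generalized $\lambda$-eigenspace is conjugate
to the action of $T$ on
$H_c^{N-1}(\{z\mid\langle z,w\rangle=1\};P_\lambda)$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor-2}
Let $N=1$ and let $\SM$ be any holonomic $\SD_X$-module. Let $p,q>1$ be
rational numbers with $1/p+1/q=1$ such that $p$ is not the pole order of
an exponential factor of $\SM$ at infinity. Then $A=A_p(\SM)$ and
$A'=A_q(\SM^\wedge)^{-1}$ satisfy the following conditions.
\begin{enumerate}
\item[\rm(a)] They have the same Jordan blocks for every eigenvalue
$\lambda\neq1$.
\item[\rm(b)] The sizes $n_1\geq n_2\geq\cdots$ and
$n'_1\geq n'_2\geq\cdots$ of their Jordan blocks for the eigenvalue $1$,
completed by zeros, satisfy $|n_i-n_i'|\leq1$.
\end{enumerate}
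If $\SM$ is moderate at infinity, then $A=A(\SM)$ and
$A'=A(\SM^\wedge)^{-1}$. Every pair of invertible matrices satisfying
{\rm(a)} and {\rm(b)} arises from such a module.
\end{corollary}

The main point of this paper is that $N$ is arbitrary. Corollary
\ref{cor-2} can presumably be extracted also from the descriptions in
\cite{Mal91} and \cite{Moc18}.

We define $\sigma_\kappa(\SM)$ as a limit of the enhanced solution complex
of D'Agnolo and Kashiwara \cite{DK16} under the dilations
$(z,t)\mapsto(s^{-\kappa}z,s^{-1}t)$. That such limits commute with the
Fourier transform is a weighted version of their result in \cite{DK21a}.
To show that the limit is a perverse sheaf, we realize it as a direct
summand of the vanishing cycles of a holonomic module in $N+1$ variables.
The use of a partial Fourier transform to study nearby cycles at infinity
appears in Sabbah \cite{Sab97}. Assertions (ii) and (iv) of Theorem
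\ref{MT-2} are analogous to the theorem of Laurent and Mebkhout
\cite{LM99} on algebraic and analytic slopes along a hypersurface, which we
do not use. The limits are studied in Section \ref{sec:lim}, the theorems
are proved in Section \ref{sec:proof}, and Section \ref{sec:jordan}
contains the proofs of the corollaries and some examples.

\section{Preliminaries}\label{prelim}

This section collects the known results that we need. Our references for
sheaves and $\SD$-modules are \cite{KS90} and \cite{HTT08}. All
$\SD$-modules are algebraic, and sheaves of vector spaces are taken in the
classical topology. Characteristic cycles of constructible complexes are
normalized so that $\Cyc(Sol(\SM))=\Cyc(\SM)$.

\subsection{Monodromic sheaves}\label{sec:mon}

Let $S$ be a real manifold and $V$ a complex vector space of dimension $n$.
For a complex $G$ on $S\times V$ which is conic in $V$, the Fourier--Sato
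transform is
\[
G^\wedge=\rmR p_{2!}\bigl((p_1^{-1}G)_{\{\Re\langle z,w\rangle\leq0\}}
\bigr)[n],
\]
where $p_1$ and $p_2$ project $S\times V\times V^*$ onto $S\times V$ and
$S\times V^*$. We use the following facts; see \cite{Bry86} and
\cite[Sections 3.7, 8.6 and 10.3]{KS90}. The functor
$\Mon(X)\to\Mon(Y)$ is an exact equivalence, and the generic rank of
$P^\wedge$ is $m(P)$. If $G$ is constructible on $X\times\CC_u$ and
monodromic in $u$, and $\tau$ is the variable dual to $u$, then
\begin{equation}\label{eq:van}
G^\wedge|_{\tau=1}\simeq\phi_u(G),
\end{equation}
where $\phi_u$ is Deligne's vanishing cycle functor. If $G[N+1]$ is
perverse, so is $\phi_u(G)[N]$.

\subsection{Enhanced sheaves}\label{sec:enh}

For a real manifold $Z$ let $\pi\colon Z\times\RR_t\to Z$ be the
projection and $\Potimes$ the convolution in $t$. Let $\BEC_+(\CC_Z)$ be
the full subcategory of $\BDC(\CC_{Z\times\RR})/\pi^{-1}\BDC(\CC_Z)$ formed
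by the objects $F$ with $\CC_{\{t\geq0\}}\Potimes F\simeq F$. For a map $f$
the functors $(f\times\id_\RR)^{-1}$ and $\rmR(f\times\id_\RR)_*$ induce an
adjoint pair on these categories. They commute with the fully faithful
functor
\[
\epsilon\colon\BDC(\CC_Z)\longrightarrow\BEC_+(\CC_Z),\qquad
\epsilon(L)=(\pi^{-1}L)_{\{t\geq0\}}.
\]
Since $\BDC(\CC_Z)$ is idempotent complete, the essential image of
$\epsilon$ is stable under direct summands.

For $Z=S\times V$ the enhanced Fourier--Sato transform is
\begin{equation}\label{eq:lap}
\Lap F=\rmR q_!\bigl(F(x,z,t-\Re\langle z,w\rangle)\bigr)[n],\qquad
q(x,z,w,t)=(x,w,t).
\end{equation}
It is an equivalence
$\BEC_+(\CC_{S\times V})\to\BEC_+(\CC_{S\times V^*})$, it commutes with
inverse images by maps $S'\to S$, and
\begin{equation}\label{eq:conic}
\Lap\epsilon(G)\simeq\epsilon(G^\wedge)\qquad\text{if $G$ is conic in $V$}.
\end{equation}
See Tamarkin \cite{Tam08}, \cite[Section 5]{KS16} and, for the relative
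setting, \cite[Section 5]{DK21a}.

\subsection{Models of enhanced solution complexes}\label{sec:model}

By a definable set or function we mean a globally subanalytic one, i.e.\
one in the o-minimal structure $\RR_{\mathrm{an}}$. A bounded complex of
sheaves is definable if it is constructible for a finite definable
stratification. Besides cell decompositions we shall use the uniform
asymptotics of \cite[4.13]{DM96}: for a definable function $h(y,s)$ there
is a finite set $\Sigma\subset\QQ$ such that, for each $y$, either
$h(y,s)=0$ for small $s>0$, or $h(y,s)\sim Cs^\gamma$ as $s\to+0$ with
$C\neq0$ and $\gamma\in\Sigma$.

Let $Z$ be a smooth affine variety, $i\colon Z\hookrightarrow\overline Z$ a
smooth compactification, and $\SM$ a bounded holonomic complex on $Z$. For
a complex $F$ on $Z\times\RR$ put
$F^{[\ell]}=\CC_{\{t\geq\ell\}}\Potimes F$. We call $F$ a model of $\SM$ if
it is definable, $F^{[0]}\simeq F$, and
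\[
Sol^\rmE_{\overline Z}(\bfD i_*\SM)\simeq\CC^\rmE_{\overline Z}\Potimes F.
\]
Here $F$ is extended by zero, $Sol^\rmE$ is the enhanced solution functor of
\cite{DK16}, and $\CC^\rmE_{\overline Z}$ is the ind-limit of the sheaves
$\CC_{\{t\geq\ell\}}$ as $\ell\to+\infty$. The next proposition restates the
constructibility and functoriality of $Sol^\rmE$; see
\cite[Section 9]{DK16}, \cite{KS16} and \cite{Ito20}. Its last part follows
from \cite[Proposition 4.7.9]{DK16}.

\begin{proposition}\label{prop:model}
\begin{enumerate}
\item[\rm(i)] Models exist. If $\SM$ is regular, $\epsilon(Sol_Z(\SM))$ is
one.
\item[\rm(ii)] Let $F$ be a model of $\SM$. For a morphism
$f\colon Z'\to Z$, the complex $(f\times\id)^{-1}F$ is a model of
$\bfD f^*\SM$. For an \'etale morphism $f\colon Z\to Z'$, the complex
$(f\times\id)_!F$ is a model of $\bfD f_*\SM$.
\item[\rm(iii)] If $Z=S\times V$ is a product of complex vector spaces and $F$
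is a model of $\SM$, then $\Lap F$ is a model of the Fourier transform of
$\SM$ with respect to $V$.
\item[\rm(iv)] Let $F\simeq F^{[0]}$ and $G\simeq G^{[0]}$ be definable with
$\CC^\rmE_{\overline Z}\Potimes F\simeq\CC^\rmE_{\overline Z}\Potimes G$.
Then for some $\ell>0$ there are morphisms $F\to G^{[\ell]}$ and
$G\to F^{[\ell]}$ whose compositions are the canonical morphisms
$F\to F^{[2\ell]}$ and $G\to G^{[2\ell]}$.
\end{enumerate}
\end{proposition}

In dimension one, the Hukuhara--Levelt--Turrittin theorem takes the following
form; see \cite[Section 9.8]{DK16}, \cite[Proposition 5.4.5]{DK18} and
\cite{KT23}.

\begin{proposition}\label{prop:normal}
Let $F$ be a model of a holonomic complex on $\CC$ which is a connection near
infinity, with local system of solutions $L$. On $U=\{|z|>R\}$, $R\gg0$,
there is a definable quotient sheaf $F_0$ of $\pi^{-1}L$ with
$\CC^\rmE_{\PP^1}\Potimes F_{U\times\RR}\simeq\CC^\rmE_{\PP^1}\Potimes F_0$
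and such that on small sectors at infinity
\[
L=\bigoplus_fL_f,\qquad
F_0=\bigoplus_f(\pi^{-1}L_f)_{\{t+\Re f\geq0\}}.
\]
Here $f$ runs over the exponential factors, and $L=\bigoplus L_f$ is a
splitting of the Stokes filtration, the solutions in $L_f$ having size
$e^{\Re f}$ up to powers of $|z|$.
\end{proposition}

\subsection{Gr\"obner fans}\label{sec:grob}

Let $I\subset W_N$ be a left ideal. By the finiteness and rationality of the
Gr\"obner fan (\cite{ACG00}, \cite[Section 2.1]{SST00}), finitely many
rational numbers cut $\RR$ into open intervals on each of which
$\ini_\kappa(I)$ is constant. On such an interval it is homogeneous in $z$
and in $w$ separately. Moreover, for every $\kappa$ we have
\begin{equation}\label{eq:grob}
\ini_{\kappa\pm0}(I)=\ini_{\pm(1,-1)}\bigl(\ini_\kappa(I)\bigr),
\end{equation}
where $\pm(1,-1)$ are the weights of $(z,w)$.

\section{Rescaling limits of enhanced sheaves}\label{sec:lim}

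In this section $Z=S\times V$ is a product of complex vector spaces with
coordinates $(x,z)$, and $S$ may be zero. For $\kappa\in\QQ$ and a complex
$F$ on $Z\times\RR$ we set
\begin{equation}
\Psi_\kappa F=\psi\bigl(F(x,s^{-\kappa}z,s^{-1}t)\bigr).
\end{equation}
This induces an endofunctor of $\BEC_+(\CC_Z)$.

\begin{proposition}\label{prop:four}
In $\BEC_+(\CC_{S\times V^*})$ we have
$\Lap(\Psi_\kappa F)\simeq\Psi_{1-\kappa}(\Lap F)$.
\end{proposition}

\begin{proof}
Consider the transforms \eqref{eq:lap} over the bases $S\times\RR_{>0}$,
$S\times\RR$ and $S\times\{0\}$. They commute with the restrictions from
$S\times\RR$ to the other two. As they are equivalences, they also commute
with the right adjoint $\rmR j_*$ of the restriction to $\{s>0\}$. Hence they
commute with $\psi$. Since
$s^{-1}\langle z,w\rangle=\langle s^{-\kappa}z,s^{\kappa-1}w\rangle$, a change
of the variable $z$ in \eqref{eq:lap} shows that the transform of
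$F(x,s^{-\kappa}z,s^{-1}t)$ is $(\Lap F)(x,s^{\kappa-1}w,s^{-1}t)$.
\end{proof}

The remaining properties of $\Psi_\kappa$ will be reduced to statements about
sheaves on a line or a plane by the next lemma. Let $\Theta$ and $\Theta'$ be
locally closed subsets of Euclidean spaces. For a complex $H$ on
$\RR^n\times\Theta$ and a closed ball $B\subset\RR^n$, let $H\langle B\rangle$
be the direct image of $H|_{B\times\Theta}$ on $\Theta$. It is definable if
$H$ is.

\begin{lemma}\label{lem:ball}
Let $\Phi\colon\BDC(\CC_\Theta)\to\BDC(\CC_{\Theta'})$ be a composition of
functors $g^{-1}$ and $\rmR g_*$ for continuous maps $g$ between such sets.
Denote also by $\Phi$ the functor obtained from the maps $\id\times g$. Then
for $(y,\theta)\in\RR^n\times\Theta'$ we have
\[
H^k(\Phi H)_{(y,\theta)}\simeq
\varinjlim_BH^k\bigl(\Phi(H\langle B\rangle)\bigr)_\theta,
\]
where $B$ runs over the closed balls centered at $y$. This is compatible with
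the adjunction morphisms between such functors.
\end{lemma}

\begin{proof}
By proper base change, $\Phi(H\langle B\rangle)_\theta\simeq
\rmR\Gamma(B\times\{\theta\};\Phi(H|_{B\times\Theta}))$. There is a natural
morphism $(\Phi H)|_{B\times\Theta'}\to\Phi(H|_{B\times\Theta})$, which is an
isomorphism over the interior of $B$. So the inductive system on the right
hand side is interlaced with the system $H^k(B\times\{\theta\};\Phi H)$, whose
limit is the stalk.
\end{proof}

\begin{lemma}\label{lem:indep}
For $F$ and $G$ as in Proposition \ref{prop:model} {\rm(iv)} we have
$\Psi_\kappa F\simeq\Psi_\kappa G$.
\end{lemma}

\begin{proof}
It is enough to show that $\Psi_\kappa$ turns $F\to F^{[\ell]}$ into an
isomorphism for every $\ell>0$. This means that
$\psi(\CC_{\{0\leq t<\ell s\}}\Potimes H)=0$ for the definable complex
$H=F(x,s^{-\kappa}z,s^{-1}t)$. The operation $H\mapsto H\langle B\rangle$
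commutes with this convolution. By Lemma \ref{lem:ball} it therefore suffices
to prove the vanishing for a definable complex $H$ on $\RR_t\times\{s>0\}$.

By cell decomposition, for small $s$ such an $H$ lies in the triangulated
category generated by the constant sheaf and the sheaves $\CC_{\{t=h(s)\}}$
and $\CC_{\{t\geq h(s)\}}$, with $h$ continuous and definable. The convolution
sends the constant sheaf to zero and the other two to
$\CC_{\{h(s)\leq t<h(s)+\ell s\}}$. Now
$\psi\CC_{\{t\geq h(s)\}}=\CC_{\{t\geq h(+0)\}}$, where
$h(+0)\in[-\infty,+\infty]$. As $h(s)$ and $h(s)+\ell s$ have the same limit,
the assertion follows.
\end{proof}

At the weight $0$ the limit is the classical solution complex (compare
\cite[Section 3]{DK21b}).

\begin{lemma}\label{lem:zero}
If $F$ is a model of a holonomic $\SD_Z$-module $\SM$, then
$\Psi_0F\simeq\epsilon(Sol_Z(\SM))$.
\end{lemma}

\begin{proof}
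For a closed ball $B\subset Z$, the complex $F\langle B\rangle$ on $\RR$ is
definable and invariant under $\CC_{\{t\geq0\}}\Potimes(\cdot)$. Definable
complexes on $\RR$ are generated by $\CC_\RR$, $\CC_{\{b\}}$ and
$\CC_{[b,\infty)}$. Hence $F\langle B\rangle$ lies in the triangulated category
generated by the sheaves $\CC_{[b,\infty)}$, $b\in\RR$.

We claim that $\Psi_0F$ vanishes on $\{t<0\}$ and that the morphism
\[
\pi^{-1}\rmR\pi_*F\simeq\Psi_0(\pi^{-1}\rmR\pi_*F)\longrightarrow\Psi_0F
\]
is an isomorphism on $\{t\geq0\}$. By Lemma \ref{lem:ball} we need only check
this when $Z$ is a point and $F=\CC_{[b,\infty)}$, and then
$\Psi_0F=\CC_{[0,\infty)}$. Thus $\Psi_0F\simeq\epsilon(\rmR\pi_*F)$.

It remains to identify $\rmR\pi_*F$. Let $F^{[\infty]}$ be the convolution of
$F$ with the ind-limit of the $\CC_{\{t\geq\ell\}}$, and $\alpha$ the
canonical functor from ind-sheaves to sheaves. The sheafification of
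$Sol^\rmE$ is $Sol$ (\cite{DK16}, \cite{DK21b}), so we have
\[
Sol_Z(\SM)\simeq\alpha\rmR\pi_*\rmR\mathcal{I}hom
(\CC_{\{t\geq0\}},F^{[\infty]})
\longrightarrow\alpha\rmR\pi_*F^{[\infty]}\longleftarrow\rmR\pi_*F.
\]
On the stalks of the cohomology sheaves, the two arrows are the limits over
$B$ and $\ell$ of
\[
H^k_{\{t\geq0\}}(\RR;F\langle B\rangle^{[\ell]})\longrightarrow
H^k(\RR;F\langle B\rangle^{[\ell]})\longleftarrow H^k(\RR;F\langle B\rangle).
\]
For $\CC_{[b,\infty)}$ in place of $F\langle B\rangle$ these are isomorphisms as
soon as $b+\ell\geq0$. Hence they are isomorphisms for each $B$ and
$\ell\gg0$.
\end{proof}

We now study the dependence on $\kappa$. We write $\psi_r$ and $\psi_s$ to
indicate the variable in which the limit is taken.

\begin{lemma}\label{lem:two}
Let $H(y,r,s)$ be a definable complex on $\RR^n\times(0,1)^2$, and put
$\psi^\gamma H=\psi_s(H(y,s^\gamma,s))$ for $\gamma\in\QQ_{>0}$. There is a
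finite set $\Sigma\subset\QQ$ such that the isomorphism class of
$\psi^\gamma H$ is constant on each component of $\RR_{>0}\setminus\Sigma$.
For small $\gamma$ we have $\psi^\gamma H\simeq\psi_r\psi_sH$.
\end{lemma}

\begin{proof}
Parametrize the closed balls $B\subset\RR^n$ by their centers and radii. By
proper base change, the complexes $H\langle B\rangle$ are the fibers of one
definable complex in the variables $(B,s,r)$. A cell decomposition adapted to
it gives finitely many definable functions $h_k(B,s)$ with the following
property: for each $B$, in the region where $s$ is small, the cohomology of
$H\langle B\rangle$ is locally constant off the curves $r=h_k(B,s)$. Let
$\Sigma$ be the set of the exponents of all the $h_k(B,\cdot)$ at $s=0$. It is
finite by Section \ref{sec:model}.

Take rational numbers $0\leq\gamma_1<\gamma_2$ with
$[\gamma_1,\gamma_2]\cap\Sigma\subset\{0\}$. Put
\[
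\Omega=\{(r,s)\in(0,1)^2\mid s^{\gamma_2}<r<s^{\gamma_1}\},
\]
let $K$ be the direct image of $H|_{\RR^n\times\Omega}$ on
$\RR^n\times\RR^2$, and set $\psi^\Omega H=K|_{r=s=0}$. For
$\gamma_1<\gamma<\gamma_2$, restriction to the curve $r=s^\gamma$ gives a
morphism $\psi^\Omega H\to\psi^\gamma H$. If $\gamma_1=0$, then $K$ coincides
with $\psi_sH$ on $\{s=0,\,0<r<1\}$, and adjunction gives a morphism
$\psi^\Omega H\to\psi_r\psi_sH$.

It suffices to prove that these are isomorphisms, and by Lemma \ref{lem:ball}
we may replace $H$ by $H\langle B\rangle$. For small $\eta>0$ the set
$\Omega\cap(0,\eta)^2$ meets none of the curves $r=h_k(B,s)$, by the choice of
$\gamma_1$ and $\gamma_2$. It is convex in logarithmic coordinates, so
$H\langle B\rangle$ is constant on it. For a constant complex the assertion is
clear.
\end{proof}

\begin{proposition}\label{prop:wall}
Let $S=0$ and let $F$ be definable.
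\begin{enumerate}
\item[\rm(i)] Finitely many rational numbers cut $\RR$ into open intervals on
each of which the isomorphism class of $\Psi_\kappa F$ is constant.
\item[\rm(ii)] If $\Psi_\kappa F\simeq\epsilon(L)$ in $\BEC_+(\CC_V)$, then
$\Psi_{\kappa+0}F\simeq\epsilon(\nu_\infty L)$ and
$\Psi_{\kappa-0}F\simeq\epsilon(\nu_0L)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:two} to $H^\pm=F(r^{\mp1}s^{-\kappa}z,s^{-1}t)$. We have
$\psi^\gamma H^\pm=\Psi_{\kappa\pm\gamma}F$, so the case $\kappa=0$ gives (i).
Since $\psi_s$ commutes with inverse images by submersions,
$\psi_sH^\pm\simeq(\Psi_\kappa F)(r^{\mp1}z,t)$. As $\psi_r$ commutes with
$\epsilon$, this gives (ii).
\end{proof}

\section{Proof of Theorems \ref{MT-1} and \ref{MT-2}}\label{sec:proof}

In this section $\SM$ is a holonomic $\SD_X$-module, $M=W_N/I$ is its module
of sections, and $F$ is a model of $\SM$.

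\subsection{An auxiliary holonomic module}

Write $\kappa=a/c$ with integers $a$ and $c>0$, and put $b=c-a$. Consider
\[
X\overset{h}{\longleftarrow}X\times\CC^*\overset{e}{\longrightarrow}
X\times\CC_\tau,\qquad h(x,\zeta)=\zeta^ax,\quad e(x,\zeta)=(x,\zeta^c).
\]
Since $h$ is smooth and $e$ is \'etale and affine,
$\SM'=\bfD e_*\bfD h^*\SM$ is a holonomic module. Its space of sections is
$M'=M[\zeta^{\pm1}]$, with the actions
\begin{equation}\label{eq:act}
x_i=\zeta^{-a}z_i,\quad\partial_{x_i}=\zeta^a\partial_{z_i},\quad
\tau=\zeta^c,\quad
\partial_\tau=\zeta^{-c}\Bigl(\frac1c\,\zeta\partial_\zeta
+\kappa\sum_iz_i\partial_{z_i}\Bigr).
\end{equation}
Let $\SN$ be the holonomic module on $X\times\CC_u$ obtained from $M'$ by
putting $u=-\partial_\tau$ and $\partial_u=\tau$. Its Fourier transform with
respect to $u$ is $\SM'$. We denote the coordinates of $T^*(X\times\CC_u)$ by
$(x,u;\xi,\tau)$.

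\begin{lemma}\label{lem:cc}
Let $\iota(z,w)=(z,-\kappa\langle z,w\rangle;w,1)$. Then
\[
\Char(\SN)\cap\{\tau=1\}=\iota(\Char_\kappa(\SM)),\qquad
\Cyc(\SN)|_{\tau=1}=c\cdot\iota_*\Cyc_\kappa(\SM).
\]
\end{lemma}

\begin{proof}
Let $\SA\subset W_{N+1}[\tau^{-1}]$ be the Noetherian subalgebra generated by
the $x_i$, the $\tau^{-1}\partial_{x_i}$, $u$ and $\tau^{-1}$. The quotient
$\SA/\tau^{-1}\SA=\CC[x,u,\xi]$ is the coordinate ring of $\{\tau=1\}$, and
conjugation by $\tau$ acts trivially on it. Call a finitely generated
$\SA$-submodule $R\subset M'$ a lattice if $\bigcup_k\tau^kR=M'$. Then
$(\tau^kR)_{k\in\ZZ}$ is a good filtration of $M'$ over $W_{N+1}[\tau^{-1}]$.
By the usual comparison of good filtrations, the support and the cycle of
$R/\tau^{-1}R$ do not depend on $R$. We compute them for two lattices.

First let $(G_k)$ be a good filtration of $M'$ for the order in $\partial_x$
and $\partial_u=\tau$. The increasing union $R=\bigcup_k\tau^{-k}G_k$ is a
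lattice, and
\[
R/\tau^{-1}R\simeq\varinjlim_k\,(G_k/G_{k-1},\tau)\simeq
\mathrm{gr}^GM'/(\tau-1)\,\mathrm{gr}^GM'.
\]
This gives the left hand sides of the two formulas.

Next let $M_j\subset M$ be the image of the operators of weight $\leq j/c$, and
put $R=\bigoplus_{j\in\ZZ}M_j\zeta^{-j}$. It is generated by the class of $1$
under $\zeta^{-1}$, $x_i=\zeta^{-a}z_i$ and
$\tau^{-1}\partial_{x_i}=\zeta^{-b}\partial_{z_i}$. By \eqref{eq:act}, each
$\zeta^{-k}R$ is stable under $u$. So $R$ is a lattice, generated by
$1,\zeta^{-1},\dots,\zeta^{1-c}$. The module $R/\tau^{-1}R$ has a filtration
with the $c$ quotients
\[
\zeta^{-k}R/\zeta^{-k-1}R\simeq\CC[z,w]/\ini_\kappa(I)\qquad(0\leq k<c).
\]
On them $x$ and $\xi$ act as $z$ and $w$. The operator
$\zeta^{-c}\zeta\partial_\zeta$ maps $\zeta^{-k}R$ into $\zeta^{-k-c}R$, so $u$
acts as $-\kappa\langle z,w\rangle$. This gives the right hand sides.
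\end{proof}

As $\Char(\SN)$ is conic Lagrangian, the form $\xi\,dx+\tau\,du$ vanishes on it.
Hence $\Char_\kappa(\SM)$ is empty or of pure dimension $N$, and on its smooth
part we have
\begin{equation}\label{eq:exact}
\textstyle\sum_iw_i\,dz_i=\kappa\,d\langle z,w\rangle.
\end{equation}
In particular it is Lagrangian. If it is homogeneous in $z$ and in $w$
separately, then the symplectic pairing $\pm\langle z,w\rangle$ of the two Euler
vector fields vanishes on it. By Section \ref{sec:grob} there are therefore only
finitely many critical weights.

\subsection{Construction of the perverse sheaves}

\begin{proposition}\label{prop:perv}
If $\kappa$ is not critical, then $\Psi_\kappa F\simeq\epsilon(P)$ in
$\BEC_+(\CC_X)$ for an object $P\in\Mon(X)$ with $\Cyc(P)=\Cyc_\kappa(\SM)$.
\end{proposition}

\begin{proof}
Put $G=Sol_{X\times\CC}(\SN)$. By Kashiwara's theorem $G[N+1]$ is perverse, and
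its microsupport is $\Char(\SN)$. By Lemma \ref{lem:cc} and our assumption, this
set is contained in $\{u\tau=0\}$. So $G$ is locally constant along the fibers
$\{x\}\times\CC^*$ \cite[Proposition 5.4.5]{KS90}, i.e.\ monodromic in $u$. Its
local Euler characteristic is thus
\[
\chi(G)=\chi(G|_{u=1})\boxtimes1_\CC-\chi(\phi_uG)\boxtimes1_{\{0\}}.
\]
The function $-1_{\{0\}}$ has characteristic cycle $[T^*_{\{0\}}\CC]$. It follows
that $\Cyc(G)=\Cyc(\phi_uG)\times[T^*_{\{0\}}\CC]$ on $\{\tau\neq0\}$, and Lemma
\ref{lem:cc} gives
\begin{equation}\label{eq:ccphi}
\Cyc(\phi_uG)=c\cdot\Cyc_\kappa(\SM).
\end{equation}

Now we apply Section \ref{sec:lim} with $S=X$ and $V=\CC$, and denote the
corresponding functors by $\Psi'$. Let $F_\SN$ be a model of $\SN$. By
Proposition \ref{prop:model}, both $\Lap F_\SN$ and
$F'=(e\times\id)_!(h\times\id)^{-1}F$ are models of $\SM'$. Lemma
\ref{lem:indep}, Proposition \ref{prop:four}, Lemma \ref{lem:zero} and
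\eqref{eq:conic} give in turn
\begin{equation}\label{eq:chain}
\Psi'_1F'\simeq\Psi'_1(\Lap F_\SN)\simeq\Lap(\Psi'_0F_\SN)
\simeq\Lap\epsilon(G)\simeq\epsilon(G^\wedge).
\end{equation}
Over the half plane $\{\Re\tau>0\}$ we have
$F'=\bigoplus_{\omega^c=1}F(\omega^a\tau^\kappa x,t)$, with the principal branch
of $\tau^\kappa$. Hence
\[
F'(x,s^{-1}\tau,s^{-1}t)=\bigoplus_{\omega^c=1}
F(s^{-\kappa}\omega^a\tau^\kappa x,s^{-1}t).
\]
The maps $(x,\tau)\mapsto\omega^a\tau^\kappa x$ are submersions, so that
$\Psi'_1F'\simeq\bigoplus_\omega(\Psi_\kappa F)(\omega^a\tau^\kappa x,t)$ there.
Restricting \eqref{eq:chain} to $\tau=1$ and using \eqref{eq:van}, we obtain
\begin{equation}
\bigoplus_{\omega^c=1}(\Psi_\kappa F)(\omega^az,t)\simeq\epsilon(\phi_uG).
\end{equation}

In particular $\Psi_\kappa F$ is a direct summand of an object in the image of
$\epsilon$. So $\Psi_\kappa F\simeq\epsilon(P)$ for some $P$, and
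$\bigoplus_\omega P(\omega^az)\simeq\phi_uG$. Consequently $P[N]$ is perverse. By
\eqref{eq:ccphi} its microsupport lies in the algebraic set
$\Char_\kappa(\SM)\subset\{\langle z,w\rangle=0\}$, and hence $P\in\Mon(X)$. The
$c$ summands $P(\omega^az)$ then have the same characteristic cycle, which is
$\Cyc_\kappa(\SM)$ by \eqref{eq:ccphi}.
\end{proof}

We define $\sigma_\kappa(\SM)$ to be this object $P$. By Lemma \ref{lem:indep}
and the full faithfulness of $\epsilon$, its isomorphism class does not depend on
the model $F$.

\subsection{The jumps at the critical weights}

\begin{lemma}\label{lem:jump}
Let $0<\kappa_1<\kappa_2$ be non-critical weights with at least one critical
weight between them. Then $\Cyc_{\kappa_1}(\SM)\neq\Cyc_{\kappa_2}(\SM)$.
\end{lemma}

\begin{proof}
For a cycle in $T^*X$ let $d_r$ be the sum of the multiplicities of those
components whose image in $X$ has dimension $r$. Let $\kappa>0$. The ideal
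$\ini_\kappa(I)$ is homogeneous for the weights $(\kappa,1-\kappa)$, and
$\kappa\cdot(1,-1)=(\kappa,1-\kappa)-(0,1)$. So in \eqref{eq:grob} we may replace
$\pm(1,-1)$ by $\mp(0,1)$. As initial ideals are flat limits, we get
\[
\Cyc_{\kappa-0}(\SM)=\lim_{\rho\to0}\rho\cdot\Cyc_\kappa(\SM),\qquad
\Cyc_{\kappa+0}(\SM)=\lim_{\rho\to\infty}\rho\cdot\Cyc_\kappa(\SM),
\]
where $\rho\cdot(z,w)=(z,\rho w)$. Limits of cycles are additive, so we consider
one irreducible component $\Lambda$ of $\Char_\kappa(\SM)$. Let $\Lambda_0$ and
$\Lambda_\infty$ be its two limits, $D\subset X$ the closure of its image, and
$g=\kappa\langle z,w\rangle|_\Lambda$.

If $g=0$, then $\Lambda$ is conic by \eqref{eq:exact}, and
$\Lambda_0=\Lambda_\infty$.

Suppose that $g\neq0$. Being homogeneous of weight $1$, the function $g$ is not
constant. By \eqref{eq:exact} it is locally constant on the generic fibers of
$\Lambda\to D$. Hence it is a non-constant algebraic function on $D$. Choose a
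dense smooth Zariski open set $D^\circ\subset D$ on which its branches $g_j$ are
holomorphic and have no critical point. By \eqref{eq:exact} and
$\dim\Lambda=N$, after shrinking $D^\circ$ we have over $D^\circ$
\[
\Lambda=\bigcup_j\bigl\{(z,w)\bigm| w|_{T_zD}=dg_j(z)\bigr\}.
\]
So over $D^\circ$ the cycle $\Lambda_0$ is a positive multiple of the conormal
bundle, while $\Lambda_\infty$ is zero. Both cycles lie over $D$. Therefore
$d_r(\Lambda_0)-d_r(\Lambda_\infty)$ is positive for $r=\dim D$ and zero for
$r>\dim D$.

Now let $r$ be the maximum of $\dim D$ over all components with $g\neq0$, for all
critical weights in $(\kappa_1,\kappa_2)$. On the non-critical weights of
$[\kappa_1,\kappa_2]$ the function $d_r(\Cyc_\kappa(\SM))$ is then
non-increasing, and it drops at least once.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{MT-2}]
(i) The Fourier transform carries the filtration of weight $\kappa$ to that of
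weight $1-\kappa$, and it changes only the sign of $\langle z,w\rangle$. So
$\kappa$ is critical for $\SM$ if and only if $1-\kappa$ is critical for
$\SM^\wedge$. Since $\Lap F$ is a model of $\SM^\wedge$, Proposition
\ref{prop:four} and \eqref{eq:conic} give
\[
\epsilon(\sigma_{1-\kappa}(\SM^\wedge))\simeq\Psi_{1-\kappa}(\Lap F)
\simeq\Lap(\Psi_\kappa F)\simeq\epsilon(\sigma_\kappa(\SM)^\wedge).
\]

(ii) is contained in Proposition \ref{prop:perv}.

(iii) follows from Lemma \ref{lem:zero} and Proposition \ref{prop:wall}\,(ii) with
$\kappa=0$.

(iv) A conic complex is fixed by $\nu_\infty$ and $\nu_0$. Hence Proposition
\ref{prop:wall}\,(ii) shows that $\Psi_{\kappa\pm0}F\simeq\Psi_\kappa F$ at every
non-critical $\kappa$. Together with Proposition \ref{prop:wall}\,(i) this proves
the first assertion. The converse follows from (ii) and Lemma \ref{lem:jump}.

(v) Put $H=F(s^{-\kappa}z,s^{-1}t)$ and choose a $\mu$-stratification of
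$(X\setminus\{0\})\times\RR_t\times\RR_s$ adapted to $\rmR j_*H$. By Sard's
theorem, almost every $\LL\in\PP^{N-1}$ is a regular value of the projections of
all the strata to $\PP^{N-1}$. For such $\LL$, the inclusion $k$ of
$(\LL\setminus\{0\})\times\RR^2$ is non-characteristic for $\rmR j_*H$ and for
$H$. On these complexes $k^{-1}\simeq k^![2N-2]$, and $k^!$ commutes with
$\rmR j_*$. Thus over $\LL\setminus\{0\}$ we have
\[
\epsilon(\sigma_\kappa(\SM)|_\LL)\simeq\Psi_\kappa(F|_{\LL\times\RR}).
\]
We may also assume that $\LL$ is not contained in the singular locus of $\SM$.
By Proposition \ref{prop:model}\,(ii), Proposition \ref{prop:normal} applies to
$F|_{\LL\times\RR}$ and yields a quotient $F_0$ of $\pi^{-1}L$. Since $\kappa>0$,
the limit $\Psi_\kappa$ over $\LL\setminus\{0\}$ depends only on a neighborhood of
infinity. By Lemma \ref{lem:indep} the right hand side above is therefore
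$\Psi_\kappa F_0$.

Let $f$ be an exponential factor, $d$ its pole order and $f_0$ its leading term.
Consider the function $t+s\Re f(s^{-\kappa}z)$, multiplied by $s^{\kappa d-1}$ if
$d>p$. As $s\to+0$ it converges on compact sets, together with its derivatives in
$(z,t)$, to
\[
g_f=\begin{cases}
t&(d<p),\\ t+\Re f_0&(d=p),\\ \Re f_0&(d>p).
\end{cases}
\]
These functions have no critical point for $z\neq0$. Hence $\Psi_\kappa F_0$ is the
quotient of $\pi^{-1}L$ given on sectors by
$\bigoplus_f(\pi^{-1}L_f)_{\{g_f\geq0\}}$. A sheaf which is isomorphic in $\BEC_+$
to an object in the image of $\epsilon$ is locally constant in $t$ on
$\{t\neq0\}$. This excludes $d=p$. On each sector we then have
\[
L_p^-=\bigoplus_{d>p}(L_f)_{\{\Re f_0<0\}},\qquad
L_p^+=L_p^-\oplus\bigoplus_{d<p}L_f.
\]
So the kernel of $\pi^{-1}L\to\Psi_\kappa F_0$ is the subsheaf
$\pi^{-1}L_p^-+(\pi^{-1}L_p^+)_{\{t<0\}}$. We get over the whole of
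$\LL\setminus\{0\}$ an exact sequence
\[
0\longrightarrow\epsilon(L_p^+/L_p^-)\longrightarrow\Psi_\kappa F_0
\longrightarrow\pi^{-1}(L/L_p^+)\longrightarrow0.
\]
Its last term is zero in $\BEC_+$, which proves (v).
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT-1}]
Conditions (i) and (ii) are equivalent because $\kappa\mapsto1-\kappa$ preserves
$(0,1)$. By Theorem \ref{MT-2}\,(i) and (iii) we have
\begin{equation}\label{eq:ends}
\nu_\infty Sol_Y(\SM^\wedge)\simeq\sigma_{1-0}(\SM)^\wedge,\qquad
\nu_\infty Sol_X(\SM)\simeq\sigma_{+0}(\SM).
\end{equation}
So condition (iii) means that $\sigma_{+0}(\SM)\simeq\sigma_{1-0}(\SM)$. By Theorem
\ref{MT-2}\,(iv) this is equivalent to (i).
\end{proof}

\begin{remark}\label{rem}
(i) If $\SM$ is regular, we can take $F=\epsilon(Sol_X(\SM))$. Then
$\Psi_\kappa F\simeq\epsilon(\nu_\infty Sol_X(\SM))$ for all $\kappa>0$, and by
Theorem \ref{MT-2}\,(iv) there is no positive critical weight.

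(ii) Let $N=1$ and $p\in\QQ_{>0}$. If $p$ is the pole order of an exponential
factor at infinity, then $1/p$ is critical by Theorem \ref{MT-2}\,(v). Conversely,
let $1/p$ be critical. In the proof of Lemma \ref{lem:jump} we have $\dim D=1$
whenever $g\neq0$. So the generic rank $d_1(\Cyc_\kappa(\SM))$ of
$\sigma_\kappa(\SM)$ drops at $\kappa=1/p$, and $p$ is a pole order by Theorem
\ref{MT-2}\,(v).
\end{remark}

\section{Jordan normal forms of the monodromies at infinity}\label{sec:jordan}

We now prove the two corollaries and give some examples. For $P\in\Mon(X)$ there is
a unique isomorphism $P(z)\simeq P(e^{i\theta}z)$ on $X\times\RR_\theta$ which is
the identity at $\theta=0$, and $T=T_P$ is its value at $\theta=2\pi$. The
Fourier--Sato transform of $P(e^{i\theta}z)$ is $P^\wedge(e^{-i\theta}w)$. Hence
\begin{equation}\label{eq:T}
(T_P)^\wedge=(T_{P^\wedge})^{-1}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor-1}]
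By \eqref{eq:ends} and \eqref{eq:T}, the matrix $A(\SM^\wedge)^{-1}$ is the action
of $(T_P)^\wedge$ on a generic stalk $P^\wedge_w$. The Fourier--Sato transform and
the passage to a generic stalk are exact, and the generic rank of the transform is
given by $m$. This proves (i).

For (ii), note that $T$ acts trivially on the cohomology of
$\rmR\Gamma_c(X;P)[N]=P^\wedge_0$, by \eqref{eq:T} and because $0\in Y$ is a fixed
point. So $\rmR\Gamma_c(X;P_\lambda)=0$ for $\lambda\neq1$. The set
$\{\Re\langle z,w\rangle>0\}$ is the product of $\{\langle z,w\rangle=1\}$ and an
open half plane in $\CC^*$, along which $P_\lambda$ is constant. We thus obtain
\[
(P_\lambda)^\wedge_w\simeq
\rmR\Gamma_c(\{\Re\langle z,w\rangle>0\};P_\lambda)[N+1]\simeq
\rmR\Gamma_c(\{\langle z,w\rangle=1\};P_\lambda)[N-1].
\]
These isomorphisms are functorial in $P_\lambda$, so they commute with $T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-2}]
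Recall that $\Mon(\CC)$ is equivalent to the category of pairs of linear maps
$\mathrm{can}\colon E\to E'$ and $\mathrm{var}\colon E'\to E$ between finite
dimensional spaces with $1+\mathrm{var}\circ\mathrm{can}$ invertible. Here
$E=P_1$ and $E'=\phi_z(P)=P^\wedge_1$. The automorphism $T_P$ acts on $E$ by
$1+\mathrm{var}\circ\mathrm{can}$ and on $E'$ by $1+\mathrm{can}\circ\mathrm{var}$.
By Remark \ref{rem}\,(ii) we can take $P=\sigma_{1/p}(\SM)$. Theorem
\ref{MT-2}\,(i), (v) and \eqref{eq:T} then give
\[
A=1+\mathrm{var}\circ\mathrm{can},\qquad A'=1+\mathrm{can}\circ\mathrm{var}.
\]
By a theorem of Flanders \cite{Fla51}, two square matrices $A$ and $A'$ can be
written as $1+BC$ and $1+CB$ if and only if they satisfy (a) and (b).

If $\SM$ is moderate at infinity, then all the pole orders of $\SM$ and
$\SM^\wedge$ at infinity are $\leq1$. So $A=A(\SM)$ and $A'=A(\SM^\wedge)^{-1}$.
Finally, a pair of invertible matrices satisfying (a) and (b) comes from some
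$P\in\Mon(\CC)$, again by Flanders' theorem. The regular holonomic module $\SM$
with $Sol_X(\SM)\simeq P$ is moderate at infinity and has
$\sigma_{1/p}(\SM)\simeq P$, so it realizes the pair.
\end{proof}

\begin{example}\label{ex}
(i) Let $N=2$ and $2\beta\notin\ZZ$, and let $\SM$ be defined by the operators
\[
z_2\partial_{z_1}-2z_1,\qquad z_1\partial_{z_1}+2z_2\partial_{z_2}-2\beta.
\]
Its generic solution is $z_2^\beta\exp(z_1^2/z_2)$, so $A(\SM)=e^{2\pi i\beta}$. For
$0\leq\kappa<1$ the initial forms are $z_2w_1$ and $z_1w_1+2z_2w_2$, whose vanishing
implies $z_1w_1=z_2w_2=0$. Hence $\SM$ is holonomic and moderate at infinity, and
$P=Sol_X(\SM)$ is already monodromic. In the coordinates $z_1\neq0$ and
$y=z_2/z_1^2$ the system is given by $z_1\partial_{z_1}-2\beta$ and
$y^2\partial_y-\beta y+1$. So on $\{z_2=0,\,z_1\neq0\}$ the complex $P$ is a local
system of rank one in degree $1$, with monodromy $e^{4\pi i\beta}$. By Corollary
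\ref{cor-1}\,(ii), $e^{-4\pi i\beta}$ is a simple eigenvalue of $A(\SM^\wedge)$, while
$e^{-2\pi i\beta}$ has multiplicity $-\chi(\CC^*)=0$. This agrees with a direct
computation: the generic solution of $\SM^\wedge$ is $(w_1^2+4w_2)^{-\beta-3/2}$.
Here the monodromy of $\SM^\wedge$ comes entirely from the irregularity of $\SM$
along $\{z_2=0\}$.

(ii) Let $N\geq2$, and let $f$ be a polynomial of degree $d>0$ whose top degree part
$f_d$ has no critical point outside the origin. For $k\geq1$ and $d\beta\notin\ZZ$
consider the irregular module
\[
M=\CC[z,f^{-1}]\,f^\beta\exp(f^{-k}).
\]
After subtracting a large integer from $\beta$, it is generated by
$f^\beta\exp(f^{-k})$. This generator is annihilated by the operators
$(\partial_if)\partial_j-(\partial_jf)\partial_i$ and
$f^{k+1}\partial_i-(\beta f^k-k)(\partial_if)$. For $\kappa>0$ we deduce that
$w\wedge df_d=0$ and $f_d\,w=0$ on $\Char_\kappa(\SM)$. By Euler's identity
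$\langle z,w\rangle=0$ there, so $\SM$ is moderate at infinity.

Let $K$ be the solution complex of $\CC[y^{\pm1}]y^\beta\exp(y^{-k})$, which is conic
on $\CC$. Outside a compact set $Sol_X(\SM)=f^{-1}K$, and therefore
$P=\nu_\infty Sol_X(\SM)$ equals $f_d^{-1}K$ outside the origin. The only eigenvalue
$\neq1$ of $T$ is $\lambda=e^{2\pi id\beta}$, and $P_\lambda$ is the extension by zero
of $\CC f_d^\beta$, on which $T$ is a scalar. For generic $w$ the set
$\{\langle z,w\rangle=1,\,f_d\neq0\}$ has Euler characteristic $(1-d)^{N-1}$. So the
part of $A(\SM^\wedge)$ with eigenvalues $\neq1$ is the scalar matrix $\lambda^{-1}$ of
size $(d-1)^{N-1}$. For the regular module without the factor $\exp(f^{-k})$, this
Euler characteristic and the resulting multiplicity are in \cite[Section 4]{KT24}.

(iii) Let $N=1$ and $\beta\notin\ZZ$, and let $\SM$ be defined by
$z\partial_z-z^2-\beta$. Its solution is $z^\beta e^{z^2/2}$, so
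$A(\SM)=e^{2\pi i\beta}$. The transform $\SM^\wedge$ is defined by
$\partial_w^2+w\partial_w+\beta+1$. Its solutions are entire, so $A(\SM^\wedge)$ is
the identity of size two. Its exponential factors are $0$ and $-w^2/2$, and the formal
solution attached to $0$ begins with $w^{-\beta-1}$. For $p>2>q$ we thus have
\[
A_p(\SM)=e^{2\pi i\beta},\qquad A_q(\SM^\wedge)=e^{-2\pi i\beta}.
\]
For $p<2<q$ the matrix $A_p(\SM)$ has size zero and $A_q(\SM^\wedge)$ is the identity.
Both cases agree with Corollary \ref{cor-2}.
\end{example}

\end{document}
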